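\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathcal E}
\newcommand{\En}{\mathcal I}
\newcommand{\one}{\mathbf 1}

\title[Log-Sobolev extremals by a hyperplane cut]{Sharp weighted log-Sobolev inequalities: the equality cases by a hyperplane cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp $L^p$-log-Sobolev inequality $(p\geq 1)$ of Balogh, Don and Krist\'aly for log-concave homogeneous weights on convex cones, including the description of all extremals. Applying the Pr\'ekopa-Leindler inequality on both sides of a hyperplane, we bound the deficit from below in terms of a one-dimensional marginal. If the deficit vanishes, each marginal solves a first-order differential equation, and this determines the function. The proof needs no transport map, no rearrangement, and no equality or stability theorem for another inequality.
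\end{abstract}

\maketitle

\section{Introduction}

For $p>1$ and $u\in W^{1,p}(\R^n)$ of unit $L^p$-norm, the Euclidean log-Sobolev inequality reads
\begin{equation}\label{euclid}
\int_{\R^n}|u|^p\log|u|^p\,dx\leq \frac np\log\left(\mathcal L_p\int_{\R^n}|\nabla u|^p\,dx\right).
\end{equation}
The best constant $\mathcal L_p$ was found by Weissler \cite{W} for $p=2$, by Del Pino and Dolbeault \cite{DD} for $1<p<n$, and by Gentil \cite{G1} for all $p>1$. The endpoint $p=1$ is due to Ledoux \cite{Le} and Beckner \cite{Be}. For $1<p<n$ the extremals were classified in \cite{DD}. The range $p\geq n$ was settled by Balogh, Don and Krist\'aly \cite{BDK}, as part of a theorem on weighted convex cones. Our aim is to give a simpler proof of that theorem.

Throughout, $n\geq1$, $E\subseteq\R^n$ is a nonempty open convex cone, and $\omega\colon E\to(0,\infty)$ is log-concave and homogeneous of degree $\tau\geq0$. With $B=B(0,1)$ the open unit ball, we put
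\[
N=n+\tau,\qquad d\mu=\omega\,dx\ \text{ on }E,\qquad V=\mu(B\cap E),\qquad \Ent(f)=\int_E f\log f\,d\mu .
\]
We write $p'=p/(p-1)$, and $E_0=\overline E\cap(-\overline E)$ for the largest linear subspace contained in $\overline E$. The space $W^{1,p}(\omega;E)$ consists of those $u\in W^{1,1}_{\rm loc}(E)$ for which $u$ and $|\nabla u|$ lie in $L^p(\mu)$. The main result is the following.

\begin{theorem}[Case $p>1$; {\cite[Theorem 1.1]{BDK}}]\label{thm-p}
Let $p>1$ and $u\in W^{1,p}(\omega;E)$ with $\int_E|u|^p\,d\mu=1$. Then $\Ent(|u|^p)$ is well defined in $[-\infty,\infty)$, and
\begin{equation}\label{LSI}
\Ent(|u|^p)\leq\frac Np\log\left(\mathcal L_{\omega,p}\int_E|\nabla u|^p\,d\mu\right),
\end{equation}
where
\[
\mathcal L_{\omega,p}=\frac pN\left(\frac{p-1}{e}\right)^{p-1}\left(\Gamma\Big(\frac N{p'}+1\Big)V\right)^{-\frac pN}.
\]
The two sides of \eqref{LSI} are equal exactly when $u$ or $-u$ coincides a.e.\ in $E$ with
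\begin{equation}\label{gauss}
u_{\lambda,x_0}(x)=\lambda^{\frac N{pp'}}\left(\Gamma\Big(\frac N{p'}+1\Big)V\right)^{-\frac1p}e^{-\lambda\frac{|x+x_0|^{p'}}p}
\end{equation}
for some $\lambda>0$ and $x_0\in E_0$.
\end{theorem}

In \cite{BDK} the condition on $x_0$ is stated separately for $\tau>0$ and $\tau=0$. Proposition \ref{prop-weight}(iii) shows that both versions amount to $x_0\in E_0$. The assumption $\omega\in\mathcal C^1$ made there is not needed for Theorem \ref{thm-p}.

For $p=1$ we take $\omega\in\mathcal C^1(E)$ and work in $BV(\omega;E)$. This is the space of those $u\in L^1(\mu)$ whose distributional gradient $Du$ is a Radon measure in $E$ such that the weighted variation $\|Du\|_\omega=\omega|Du|$ has finite mass. Since $\omega$ is positive and $\mathcal C^1$, this agrees with the definition by duality in \cite{BDK}.

\begin{theorem}[Case $p=1$; {\cite[Theorem 1.2]{BDK}}]\label{thm-1}
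Let $u\in BV(\omega;E)$ with $\int_E|u|\,d\mu=1$. Then $\Ent(|u|)$ is well defined in $[-\infty,\infty)$, and
\begin{equation}\label{LSI-1}
\Ent(|u|)\leq N\log\left(\frac{V^{-1/N}}{N}\,\|D(|u|)\|_\omega(E)\right).
\end{equation}
The two sides are equal exactly when $|u|=\lambda^{-N}V^{-1}\one_{B(-x_0,\lambda)\cap E}$ a.e.\ for some $\lambda>0$ and $x_0\in E_0$.
\end{theorem}

The proof in \cite{BDK} follows the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. It uses the Brenier map and the Monge-Amp\`ere equation for its Alexandrov Hessian, a two-weight Sobolev inequality, and an integration by parts for non-smooth functions. In the equality case, the singular part of the Hessian must also be shown to vanish. Rearrangement proofs, valid in metric measure spaces, were given by Balogh, Krist\'aly and Tripaldi \cite{BKT} and, with rigidity, by Nobili and Violo \cite{NV}. They rest on a sharp isoperimetric inequality and take the one-dimensional case from \cite{BDK}. Feo and Takahashi \cite{FT} proposed an approach through Sobolev extremals in high dimensions, for $p=2$ with monomial weights and for $p>1$ without weights.

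A quicker route to \eqref{euclid}, due to Bobkov and Ledoux \cite{BL} and Gentil \cite{G1,G2}, is to differentiate the Pr\'ekopa-Leindler inequality in its parameter $t$ at $t=0$. The closing remark of \cite{BDK} suggests treating the weighted equality cases through that inequality as well. The obstacle is that an extremal gives equality only to first order in $t$, so the equality cases of the Pr\'ekopa-Leindler inequality do not apply. Using stability estimates instead, Balogh and Krist\'aly \cite{BK} recovered the extremals of \eqref{euclid} among log-concave functions satisfying a growth condition. See Krist\'aly and P\^irvuceanu \cite{KP} for the Bakry-\'Emery setting.

We avoid this obstacle by differentiating the Pr\'ekopa-Leindler inequality on half-spaces. We cut $|u|^p$ by a hyperplane $\{x\cdot\theta=a\}$ and the model Gaussian by a parallel hyperplane $\{x\cdot\theta=b\}$. Each side gives a log-Sobolev inequality with a boundary term. If $b$ is chosen so that the masses match, the boundary terms cancel and the two inequalities add up to \eqref{LSI}. However, $b$ can be moved on one side alone. For an extremal the matching value of $b$ must therefore be a critical point, and this says that the two marginals in the direction $\theta$ have the same density at corresponding quantiles. Hence they are translates of each other.

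Several ingredients are borrowed. The half-space inequality (Proposition \ref{prop-half}) is a weighted form of the trace log-Sobolev inequality of Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin \cite{BCFGG}, and is obtained by the method of \cite{BL,G1,BCFGG}. Parallel cuts with matching masses appear in the proof of the Brunn-Minkowski inequality by Hadwiger and Ohmann \cite{HO}. Bucur and Fragal\`a \cite{BF} used marginals and the Cram\'er-Wold theorem to refine the Pr\'ekopa-Leindler inequality, and their result was applied to the Gaussian log-Sobolev inequality in \cite{FIPR}. What appears to be new is the addition of two trace inequalities followed by the variation of $b$ (Proposition \ref{prop-deficit} and \S\ref{sub-eq}).

Section \ref{sec-2} contains the elementary facts on the weight and a mollification argument. Theorem \ref{thm-p} is proved in Section \ref{sec-3}, and Section \ref{sec-4} supplies the changes needed for Theorem \ref{thm-1}. We do not revisit the application to hypercontractivity given in \cite{BDK}.

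\section{Preparatory results}\label{sec-2}

Besides basic real analysis, we use two classical theorems.

\smallskip
\noindent\emph{The Pr\'ekopa-Leindler inequality} \cite{Lei,P}. If $s\in(0,1)$ and $h_0,h_1,h\colon\R^n\to[0,\infty)$ are integrable, with $h((1-s)x+sy)\geq h_0(x)^{1-s}h_1(y)^s$ for all $x,y\in\R^n$, then
\[
\int_{\R^n}h\geq\Big(\int_{\R^n}h_0\Big)^{1-s}\Big(\int_{\R^n}h_1\Big)^{s}.
\]
As a consequence, the marginals of a log-concave probability density are log-concave.

\smallskip
\noindent\emph{The Cram\'er-Wold theorem} \cite{CW}. If $X,Y$ are random vectors in $\R^n$ and $\theta\cdot X$, $\theta\cdot Y$ have the same law for every unit vector $\theta$, then $X$ and $Y$ have the same law. This is the injectivity of the Fourier transform.

\smallskip
The weight $\omega$ is continuous, being positive and log-concave on an open set. It also has the following properties.

\begin{proposition}\label{prop-weight}
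\ 
\begin{itemize}
\item[(i)] If $x\in E$ and $y\in\overline E$, then $x+y\in E$ and $\omega(x+y)\geq\omega(x)$.
\item[(ii)] Bounded subsets of $E$ have finite $\mu$-measure.
\item[(iii)] If $x_0\in E_0$, then $E+x_0=E$ and $\omega(\cdot+x_0)=\omega$. If $\tau>0$, then $E_0=\partial E\cap(-\partial E)$. If $\tau=0$, then $\omega$ is constant.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The set $E+\overline E$ is open and contained in $\overline E$, hence in $E$ by convexity. For $x,y\in E$ and $s\in(0,1)$,
\[
\omega(x+y)\geq\omega\Big(\frac x{1-s}\Big)^{1-s}\omega\Big(\frac ys\Big)^s\geq\omega(x)^{1-s}\omega(y)^s .
\]
Let $s\to0$. The case $y\in\overline E$ follows by continuity.

(ii) Let $S\subset E$ be bounded and fix $y\in E$. By (i), $\overline S+y$ is a compact subset of $E$, and $\sup_S\omega\leq\max_{\overline S+y}\omega$.

(iii) The first claim is (i) applied to $\pm x_0$. If $\tau>0$, neither $x_0$ nor $-x_0$ lies in $E$, as this would give a point $x\in E$ with $\omega(2x)=\omega(x)$. If $\tau=0$ and $x,y\in E$, then $\lambda y-x\in E$ for large $\lambda$, so $\omega(y)=\omega(\lambda y)\geq\omega(x)$.
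\end{proof}

Until Section \ref{sec-4} we fix $p>1$ and write
\[
\En(u)=\int_E|\nabla u|^p\,d\mu,\qquad g(y)=e^{-(p-1)|y|^{p'}},\qquad Z=\int_Eg\,d\mu,\qquad\gamma=g/Z .
\]
Since $\mu(B(0,r)\cap E)=Vr^N$, integration in the radius gives $Z=(p-1)^{-N/p'}\Gamma(N/p'+1)V$ and $\int_E|y|^{p'}\gamma\,d\mu=N/p$. As $|\nabla\gamma^{1/p}|^p=|y|^{p'}\gamma$, it follows that
\begin{equation}\label{model}
\En(\gamma^{1/p})=\frac Np,\qquad \Ent(\gamma)=\frac Np-N-\log Z=\frac Np\log\Big(\mathcal L_{\omega,p}\frac Np\Big).
\end{equation}
Thus $\gamma^{1/p}$ gives equality in \eqref{LSI}.

We call a function $u\colon E\to[0,\infty)$ \emph{regular} if it is of class $\mathcal C^1$, has bounded gradient, and vanishes outside a bounded set. Such a function is bounded, and it need not vanish at $\partial E$. Positive and negative parts are denoted by $(\cdot)_\pm$.

\begin{proposition}\label{prop-approx}
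Let $0\leq u\in W^{1,p}(\omega;E)$ and $f=u^p$, and assume that $(f\log f)_-\in L^1(\mu)$. Then there are regular functions $u_k$ such that
\[
u_k^p\to f\ \text{ in }L^1(\mu),\qquad\limsup_{k\to\infty}\En(u_k)\leq\En(u),\qquad\liminf_{k\to\infty}\Ent(u_k^p)\geq\Ent(f).
\]
\end{proposition}

\begin{proof}
Suppose first that $u$ vanishes outside a bounded set. Take $0\leq\kappa\in C_c^\infty(E)$ with $\int\kappa\,dx=1$. For $0<\varepsilon<1$ put $\kappa_\varepsilon=\varepsilon^{-n}\kappa(\cdot/\varepsilon)$ and
\[
u_\varepsilon(x)=\int_E\kappa_\varepsilon(z-x)u(z)\,dz,\qquad x\in E .
\]
When $x$ ranges over a bounded subset of $E$, the relevant points $z$ stay in a compact subset of $E$. Hence $u_\varepsilon$ is regular, and $\nabla u_\varepsilon$ is the same average of $\nabla u$. Since $\kappa_\varepsilon$ is supported in $E$, Proposition \ref{prop-weight}(i) gives
\begin{equation}\label{contraction}
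\int_E\kappa_\varepsilon(z-x)\omega(x)\,dx\leq\omega(z),\qquad z\in E .
\end{equation}
By Jensen's inequality and Fubini's theorem, $\int_Eu_\varepsilon^p\,d\mu\leq\int_Ef\,d\mu$ and $\En(u_\varepsilon)\leq\En(u)$. As $\varepsilon\to0$ we have $u_\varepsilon^p\to f$ a.e., and so in $L^1(\mu)$ by Scheff\'e's lemma. All the $u_\varepsilon$ vanish outside one bounded set, and $s\log s\geq-1/e$, so the claim on the entropy follows from Fatou's lemma.

In general, let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^n)$, $0\leq\chi\leq1$ and $\chi(0)=1$. As $R\to\infty$, we have $\chi_R^pf\to f$ pointwise and in $L^1(\mu)$. Moreover,
\[
\En(\chi_Ru)^{1/p}\leq\En(u)^{1/p}+O(1/R),\qquad \chi_R^pf\log(\chi_R^pf)\geq-(f\log f)_--f/e,
\]
so Fatou's lemma applies again. We conclude by the first case and a diagonal argument.
\end{proof}

\section{Proof of Theorem \ref{thm-p}: the case $p>1$}\label{sec-3}

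Given a unit vector $\theta$ and a function $u\geq0$, we write $f=u^p$ and
\[
H_a=\{x\in E:x\cdot\theta<a\},\qquad F(a)=\int_{H_a}f\,d\mu,\qquad G(b)=\int_{H_b}\gamma\,d\mu .
\]
Both $F$ and $G$ are absolutely continuous, and their derivatives are the marginals of $f\omega\one_E$ and $\gamma\omega\one_E$ in the direction $\theta$. The second marginal is log-concave, hence positive and continuous on the open interval $J=\{0<G<1\}$. Thus $G\colon J\to(0,1)$ is a $\mathcal C^1$-diffeomorphism.

We start with a log-Sobolev inequality on $H_a$ that has a boundary term.

\begin{proposition}\label{prop-half}
Let $u$ be regular and $b\in J$. If $F$ is differentiable at $a$ and $F(a)>0$, then
\begin{equation}\label{half}
\int_{H_a}\Big(|\nabla u|^p-f\log f-(N+\log Z)f\Big)\,d\mu\geq F(a)\log\frac{G(b)}{F(a)}-bF'(a).
\end{equation}
\end{proposition}

\begin{proof}
For $0<t\leq1$ and $z\in E$ let
\[
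M_t(z)=\sup_{w\in E}|\nabla u(w)|^p\,g\Big(\frac{z-w}{t^{1/p}}\Big).
\]
This function is lower semicontinuous. It decreases to $|\nabla u(z)|^p$ as $t\downarrow0$, because $\nabla u$ is bounded and continuous. Also $M_1\in L^1(\mu)$, since $M_1$ is bounded and $M_1(z)\leq Cg(z/2)$ for large $|z|$. We claim that
\begin{equation}\label{pointwise}
f(x)g(y)^t\leq(f+tM_t)(x+ty),\qquad x,y\in E .
\end{equation}
Indeed, let $z=x+ty$, $0\leq r\leq t$ and $w=z-ry\in E$. By Young's inequality,
\begin{align*}
\frac d{dr}\big[f(z-ry)g(y)^r\big]&=g(y)^r\Big(-p\,u^{p-1}\nabla u\cdot y-(p-1)u^p|y|^{p'}\Big)(w)\\
&\leq g(y)^r|\nabla u(w)|^p\leq M_t(z).
\end{align*}
The last step uses $g(y)^r\leq g(ry/t^{1/p})$, which holds because $r^{p'}/t^{p'-1}\leq r$. Integrating over $r\in[0,t]$ gives \eqref{pointwise}.

Now let $s=t/(1+t)$, so that $x+ty=(1+t)((1-s)x+sy)$. We have $H_a+tH_b\subseteq H_{a+tb}$. By \eqref{pointwise} and the log-concavity of $\omega$, the Pr\'ekopa-Leindler inequality applies to
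\[
h_0=f^{1+t}\omega\one_{H_a},\qquad h_1=g^{1+t}\omega\one_{H_b},\qquad h(x)=\omega(x)\big[(f+tM_t)\one_{H_{a+tb}}\big]((1+t)x),
\]
all extended by zero outside $E$. By the homogeneity of $\omega$, it yields
\[
F(a+tb)+t\int_{H_{a+tb}}M_t\,d\mu\geq(1+t)^N\Big(\int_{H_a}f^{1+t}\,d\mu\Big)^{\frac1{1+t}}\Big(\int_{H_b}g^{1+t}\,d\mu\Big)^{\frac t{1+t}}.
\]
Both sides tend to $F(a)$ as $t\downarrow0$. Subtract $F(a)$, divide by $t$ and let $t\downarrow0$. By dominated convergence,
\[
bF'(a)+\int_{H_a}|\nabla u|^p\,d\mu\geq NF(a)+\int_{H_a}f\log f\,d\mu-F(a)\log F(a)+F(a)\log\big(ZG(b)\big).
\]
This is \eqref{half}.
\end{proof}

The same integrand, taken over all of $E$, defines the \emph{deficit}
\[
\delta(u)=\En(u)-\Ent(f)-(N+\log Z)\int_Ef\,d\mu .
\]
If $\int_Ef\,d\mu=1$, we put $T=G^{-1}\circ F$ on the open interval $I=\{0<F<1\}$. The next estimate gives both the inequality and its equality cases.

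\begin{proposition}\label{prop-deficit}
Let $0\leq u\in W^{1,p}(\omega;E)$, with $\int_Ef\,d\mu=1$ and $(f\log f)_-\in L^1(\mu)$. Fix a unit vector $\theta$. Then, for a.e.\ $a\in I$ and every $b\in J$,
\begin{equation}\label{key}
\delta(u)\geq F(a)\log\frac{G(b)}{F(a)}-\big(b-T(a)\big)F'(a).
\end{equation}
\end{proposition}

\begin{proof}
Take $u_k$ from Proposition \ref{prop-approx}, so that $\limsup_k\delta(u_k)\leq\delta(u)$. Let $F_k$ be the corresponding functions and $m_k=\int_Eu_k^p\,d\mu$. Then $m_k\to1$, $F_k\to F$ pointwise, and
\[
\|F_k'-F'\|_{L^1(\R)}\leq\|u_k^p-f\|_{L^1(\mu)}\to0 .
\]
After passing to a subsequence, for a.e.\ $a\in I$ all these functions are differentiable at $a$ and $F_k'(a)\to F'(a)$. Fix such a point $a$ and let $c=T(a)$. For large $k$ we have $0<F_k(a)<m_k$.

We apply Proposition \ref{prop-half} to $u_k$ twice, with the data $(\theta,a,b)$ and $(-\theta,-a,-c)$. In the second case $H_a$ is replaced by its complement in $E$, up to a null set, and the numbers $F_k(a)$, $F_k'(a)$, $G(b)$ are replaced by $m_k-F_k(a)$, $F_k'(a)$, $1-G(c)$. Adding the two inequalities, we get
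\[
\delta(u_k)\geq F_k(a)\log\frac{G(b)}{F_k(a)}+\big(m_k-F_k(a)\big)\log\frac{1-G(c)}{m_k-F_k(a)}-(b-c)F_k'(a).
\]
Let $k\to\infty$. The middle term tends to zero because $G(c)=F(a)$.
\end{proof}

\subsection{Proof of the inequality \eqref{LSI}}\label{sub-ineq}
Replacing $u$ by $|u|$, we may assume that $u\geq0$. If $(f\log f)_-\in L^1(\mu)$, the choice $b=T(a)$ in \eqref{key} gives
\begin{equation}\label{positive}
\delta(u)\geq0 .
\end{equation}
In particular $\Ent(f)<\infty$ in this case.

Next we check that $(f\log f)_+$ is always integrable. The function $v=(u-1)_+$ vanishes outside $\{u>1\}$, a set of finite measure, so $(v^p\log v^p)_-$ is integrable. Unless $v=0$, we may apply \eqref{positive} to $v/\|v\|_{L^p(\mu)}$, and so $(v^p\log v^p)_+$ is integrable too. Since $u=v+1$ on $\{u>1\}$, the same holds for $(f\log f)_+$. Hence $\Ent(f)$ is well defined in $[-\infty,\infty)$. If it equals $-\infty$, then \eqref{positive} is trivial, so \eqref{positive} holds in all cases.

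Finally, $\En(u)>0$, because $\mu(E)=\infty$ and so $u$ is not constant. The dilation $u\mapsto r^{N/p}u(r\,\cdot)$ preserves the $L^p(\mu)$-norm, multiplies $\En$ by $r^p$, and adds $N\log r$ to both sides of \eqref{LSI}. We may therefore assume that $\En(u)=N/p$. By \eqref{model}, the right side of \eqref{LSI} is then $\Ent(\gamma)$, and
\begin{equation}\label{normalized}
\delta(u)=\Ent(\gamma)-\Ent(f).
\end{equation}
Thus \eqref{LSI} follows from \eqref{positive}.\hfill$\square$

\subsection{Equality in \eqref{LSI}}\label{sub-eq}
The functions \eqref{gauss} are exactly the dilates of $\gamma^{1/p}(\cdot-\xi)$ with $\xi\in E_0$. They give equality by \eqref{model} and Proposition \ref{prop-weight}(iii).

Conversely, let $u$ give equality and put $f=|u|^p$. After a dilation, $\En(|u|)=N/p$. Then $\Ent(f)=\Ent(\gamma)$ is finite, and $\delta(|u|)=0$ by \eqref{normalized}.

\smallskip
\emph{Step 1: $f\mu$ is a translate of $\gamma\mu$.} Fix $\theta$. For a.e.\ $a\in I$, the right side of \eqref{key} is a non-positive $\mathcal C^1$ function of $b\in J$ that vanishes at $b=T(a)$. Its derivative vanishes there as well, which means that
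\[
G'(T(a))=F'(a).
\]
The function $T=G^{-1}\circ F$ is locally absolutely continuous on $I$, and we have just shown that $T'=1$ a.e. Hence $F(a)=G(a-c_\theta)$ on $I$ for some constant $c_\theta$. This identity extends to all $a\in\R$, since both sides are distribution functions and $F(I)=(0,1)$.

Let $X$ and $Y$ be random vectors with laws $f\mu$ and $\gamma\mu$. For every $\theta$, the variables $\theta\cdot X$ and $\theta\cdot Y+c_\theta$ have the same law. As $Y$ is integrable, so is $X$, and $c_\theta=\theta\cdot\xi$ with $\xi=\mathbb EX-\mathbb EY$. By the Cram\'er-Wold theorem, $X$ has the same law as $Y+\xi$.

\smallskip
\emph{Step 2: the weight drops out.} The origin lies in the support of $Y$, so $\xi$ lies in the support of $X$. Therefore $\xi\in\overline E$ and $E+\xi\subseteq E$. By Step 1, $f=0$ a.e.\ in $E\setminus(E+\xi)$, and
\[
f(y+\xi)=\gamma(y)\frac{\omega(y)}{\omega(y+\xi)}\qquad\text{for a.e. }y\in E .
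\]
Consequently,
\[
\Ent(\gamma)=\Ent(f)=\mathbb E\log f(Y+\xi)=\Ent(\gamma)-\mathbb E\log\frac{\omega(Y+\xi)}{\omega(Y)} .
\]
The last logarithm is non-negative by Proposition \ref{prop-weight}(i), so it vanishes almost surely. By continuity, $\omega(y+\xi)=\omega(y)$ for all $y\in E$ with $\gamma(y)>0$. Hence
\begin{equation}\label{profile}
f=\gamma(\cdot-\xi)\,\one_{E+\xi}\qquad\text{a.e. in }E .
\end{equation}

\smallskip
\emph{Step 3: $\xi\in E_0$.} The function $u/\gamma^{1/p}(\cdot-\xi)$ belongs to $W^{1,1}_{\rm loc}(E)$, and by \eqref{profile} it takes only the values $0$ and $\pm1$. Its gradient thus vanishes a.e., and it is constant on the connected set $E$. So $u=\pm\gamma^{1/p}(\cdot-\xi)$, and $E+\xi$ has full measure in $E$. Taking closures gives $\overline E+\xi=\overline E$, whence $-\xi\in\overline E$ and $\xi\in E_0$.\hfill$\square$

\section{Proof of Theorem \ref{thm-1}: the case $p=1$}\label{sec-4}

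We now take $p=1$, replace $W^{1,p}(\omega;E)$ by $BV(\omega;E)$, and set
\[
\En(u)=\|Du\|_\omega(E),\qquad g=\one_B,\qquad Z=V,\qquad\gamma=g/V .
\]
For regular $u$ we have $\En(u)=\int_E|\nabla u|\,d\mu$. We use the standard facts that $BV(\omega;E)$ is stable under $u\mapsto|u|$ and $u\mapsto(u-1)_+$, and that $|D(\chi u)|\leq\chi|Du|+|u||\nabla\chi|\,dx$ for smooth $\chi\geq0$.

\subsection{Proof of the inequality \eqref{LSI-1}}
The assumption $p>1$ entered the proof of \eqref{LSI} in three places.

\smallskip
\emph{The values \eqref{model}.} By homogeneity, $\int_{\partial B\cap E}\omega\,d\mathcal H^{n-1}=NV$. Hence $\En(\gamma)=N$ and $\Ent(\gamma)=-\log V$. The latter is the right side of \eqref{LSI-1} when $\En(|u|)=N$.

\smallskip
\emph{The bound $\En(u_\varepsilon)\leq\En(u)$ in Proposition \ref{prop-approx}.} Here $|\nabla u_\varepsilon(x)|\leq\int_E\kappa_\varepsilon(z-x)\,d|Du|(z)$, and the bound follows from \eqref{contraction}.

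\smallskip
\emph{The estimate \eqref{pointwise}.} Now $M_t(z)$ is the supremum of $|\nabla u|$ over $B(z,t)\cap E$, and it has the same properties as before. For $y\notin B$ there is nothing to prove. For $y\in B$, the mean value theorem gives $u(x)\leq u(x+ty)+tM_t(x+ty)$.

\smallskip
The density $\gamma\omega\one_E$ is still log-concave. So Propositions \ref{prop-approx}, \ref{prop-half} and \ref{prop-deficit} hold for $p=1$, and \S\ref{sub-ineq} gives \eqref{LSI-1}.\hfill$\square$

\subsection{Equality in \eqref{LSI-1}}
The functions listed in Theorem \ref{thm-1} are the dilates of $\gamma(\cdot-\xi)$ with $\xi\in E_0$, so they give equality.

Conversely, let $u$ give equality, and dilate it so that $f=|u|$ has $\En(f)=N$. Steps 1 and 2 of \S\ref{sub-eq} apply without change. They provide $\xi\in\overline E$ such that $\omega(\cdot+\xi)=\omega$ on $\overline B\cap E$ and $f=V^{-1}\one_{(B\cap E)+\xi}$ a.e. It remains to show that $-\xi\in\overline E$.

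The function $f$ jumps by $V^{-1}$ across the spherical cap $\Sigma=(\partial B\cap E)+\xi\subset E$. Therefore
\[
\|Df\|_\omega(\Sigma)=V^{-1}\int_{\partial B\cap E}\omega(y+\xi)\,d\mathcal H^{n-1}(y)=N=\|Df\|_\omega(E).
\]
It follows that $Df=0$ in the open convex set $B(\xi,1)\cap E$, and so $f=V^{-1}$ a.e.\ there. Thus $B(\xi,1)\cap\overline E\subseteq\overline E+\xi$. For small $\varepsilon>0$ the point $(1-\varepsilon)\xi$ lies in $B(\xi,1)\cap\overline E$, whence $-\varepsilon\xi\in\overline E$. So $\xi\in E_0$ and $f=V^{-1}\one_{B(\xi,1)\cap E}$.\hfill$\square$

\end{document}
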